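# Content Identification and Distributed Lossy Compression with Many Encoders: Exact Region and Exponential Strong Converse at Low Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract—**We determine the rate-distortion region of distributed lossy compression at low distortion, for any number of encoders and every finite memoryless source outside a closed set of measure zero. It is the Berger–Tung region, and outside it the probability of success decays exponentially. As a consequence, we obtain the low-distortion region and an exponential strong converse for content identification with lossy recovery over any number of separately compressed databases. For the sum rate, the source only needs full support. For the whole region this is not enough: we give three bits with full support for which Berger–Tung coding is suboptimal at arbitrarily small distortions.

**Index Terms—**Content identification, Multiterminal source coding, Berger–Tung region, Exponential strong converse, Change of measure

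## I. Introduction

A person is enrolled by a camera, a microphone and a fingerprint reader. Each device compresses its own record and files it in its own database. Later, a noisy observation of an unknown person arrives. The system must say who it is and reproduce that person's records. How much storage does this take?

For one database, Tuncel and Gündüz [1] found the answer, and Zhou, Tan, Yu and Motani [2] proved that the probability of success decays exponentially outside their region. With several databases, the question contains distributed lossy compression, whose region has been sought since the 1970s. We solve both problems at low distortion for any number of encoders, and we prove exponential strong converses for both.

### A. Related Works

Willems *et al.* [3] found the capacity of identification without compression. Tuncel [4] added a storage constraint, and Gündüz *et al.* [5] studied multiple databases.

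For distributed compression, the standard inner bound is due to Berger [6] and Tung [7]. Wagner and Anantharam [8] gave an outer bound based on a hidden variable that makes the sources conditionally independent. The inner bound is tight for two encoders in the quadratic Gaussian case [9] and under logarithmic loss [10]. It is asymptotically tight for smooth sources at high resolution [11]. It is not tight in general [12], [13].

The closest work is by Chen, Sun and Xu [14]. For a broad class of finite *two-terminal* problems, they showed that the bound of [8] meets the Berger–Tung bound at sufficiently small distortions. See also [15] for the doubly symmetric binary source. For two terminals, what we add is the strong converse.

Exponential strong converses are known for several problems with one lossy encoder [2], [16], [17]. We know of none for general finite sources with two or more lossy encoders.

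### B. Main Contributions and Challenges

We prove three statements for any number of encoders.

1. For a generic source, the whole low-distortion region is the Berger–Tung region, with an exponential strong converse (Theorem 4).
2. For every source with full support, the same holds for the sum rate (Theorem 5).
3. The first statement carries over to content identification (Theorem 7).

Theorem 6 shows that, already with three encoders, the first statement fails for some sources with full support.

We start from the hidden variable of [8] and the change of measure of [17], [18]. There are three difficulties.

First, the messages are conditionally independent only given information that the decoder lacks. Supplying it creates an error term. At low distortion, we show that this term is at most the cost of deviating from the optimal test channels.

Second, some supporting hyperplanes give almost no weight to several encoders. Structured codes can then help, and the distortion constraints no longer force those encoders to be accurate. We use a convexity property of the rate functional instead.

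Third, conditioning on success destroys conditional independence. We show that a weaker property, independence in the mean, survives approximately, and we use only that property.

### C. Organization of the Paper

Section II formulates the problems. Section III states the results, and Section IV proves the main bound. Section V concludes. Supporting proofs are in the appendices.

## II. Problem Formulation and Existing Results

*Notation:* Logarithms are natural, $h_b$ is the binary entropy, and $\|\cdot\|$ is the $\ell_1$ norm. The point mass at $x$ is $e_x$. For a distribution $p$, let $\mathrm{err}(p)=1-\max_xp(x)$ and $\langle p,g\rangle=\sum_xp(x)g(x)$. We write $X_T=(X_l)_{l\in T}$, and $X_{-l}$ for all sources but $X_l$. The $i$-th letter of $X^n$ is $X(i)$; the earlier and later letters are $X^{<i}$ and $X^{>i}$. The positive constants $c,C$ may change from line to line and depend only on the source and the distortion measures.

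### A. Problem Formulation

Let $L\ge2$. The source $X=(X_1,\dots,X_L)$ has law $P$ on $\mathcal X=\prod_l\mathcal X_l$, with marginals $P_l$ and $2\le|\mathcal X_l|<\infty$.

**Definition 1.** The source is *positive* if $P(x)>0$ for all $x$. It is *regular* if it is positive and, for every $l$, the laws $P_{X_l|X_{-l}=x_{-l}}$ are pairwise distinct.

Regular sources form an open set of full measure. All sources below are positive.

The reproduction alphabet $\hat{\mathcal X}_l\supseteq\mathcal X_l$ is finite. The distortion measure $d_l:\mathcal X_l\times\hat{\mathcal X}_l\to[0,\infty)$ vanishes exactly when $\hat x=x$, as Hamming distortion does. Block distortion is the average over letters.

*Distributed compression.* Let $X^n\sim P^n$. In a code with rates at most $R=(R_l)$, encoder $l$ sends a message $U_l=f_l(X_l^n)$ that takes at most $e^{nR_l}$ values. The decoder computes $\hat X^n$ from all messages. The probability of success at levels $D=(D_l)$ is
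$$\mathrm P_{\rm c}=\Pr\{d_l(X_l^n,\hat X_l^n)\le D_l\text{ for all }l\}.$$

*Content identification with lossy recovery.* There are $M\ge e^{nR^{\rm i}}$ items, with independent $X^n(m)\sim P^n$. For $l\ge2$, database $l$ stores $U_l(m)=f_l(X_l^n(m))$ at rate at most $R_l$. An independent index $W$ is drawn uniformly, and the query is $X_1^n(W)$.

The decoder computes $\hat W$ from the query and the databases. It then reproduces the records $l\ge2$ from the query and $U_{-1}(\hat W)$. Here $\mathrm P_{\rm c}$ is the probability that $\hat W=W$ and all distortion levels are met. The case $L=2$ is the model of [1], [2] with noiseless enrollment.

In either problem, a tuple is *achievable* if $\mathrm P_{\rm c}\to1$ along some sequence of codes whenever all rates and levels are relaxed by any $\eta>0$.

### B. Existing Results

Let $\mathcal R_{\rm BT}$ be the set of $(R,D)$ with the following property. There are finite auxiliaries with joint law $P_GP_X\prod_lP_{V_l|X_lG}$, and functions $\hat X_l$ of $(V,G)$, such that
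$$\sum_{l\in F}R_l\ge I(X_F;V_F|V_{F^c},G)\quad\text{for all }F,\qquad D_l\ge\mathbb E\,d_l(X_l,\hat X_l)\quad\text{for all }l.$$

**Theorem 1 ([6]–[8]).** The region $\mathcal R_{\rm BT}$ is closed and convex, and its points are achievable for distributed compression.

We also use the result of [3]. If the stored word and the query of an item are i.i.d. pairs with mutual information $I$, every identification rate below $I$ is achievable.

## III. Main Results

### A. Preliminaries

Let $A=(A_l)$ be channels from $\mathcal X_l$ to $\mathcal X_l$, applied independently, with outputs $Y_l$. Let $\mathcal R(A)$ be the set of $(R,D)$ satisfying the inequalities above with $G$ constant and $V_l=\hat X_l=Y_l$. Define
$$\mathcal R^*=\mathrm{conv}\bigcup_A\mathcal R(A)\subseteq\mathcal R_{\rm BT}.$$
This set is closed, being a compact set plus the nonnegative orthant.

Fix multipliers $\lambda_l\ge0$ and weights, labeled so that $1=\alpha_1\ge\dots\ge\alpha_L>0$. Put $\alpha_{L+1}=0$ and
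$$\beta_k=\alpha_k-\alpha_{k+1},\qquad F_k=\{1,\dots,k\},\qquad B_k=\{k+1,\dots,L\}.$$
The minimum of $\alpha\cdot R+\lambda\cdot D$ over $\mathcal R(A)$ is attained at $R_l=I(X_l;Y_l|Y_{B_l})$. Its value is
$$\ell(A)=\sum_k\beta_kI(X_{F_k};Y_{F_k}|Y_{B_k})+\sum_l\lambda_l\mathbb E\,d_l(X_l,Y_l).$$

For a tuple $p=(p_l)$ of distributions on the $\mathcal X_l$, define
$$K_T(p)=\sum_xP(x)\prod_{l\in T}\frac{p_l(x_l)}{P_l(x_l)},\qquad K=K_{F_L},\qquad \Psi=\sum_k\beta_kK\log\frac K{K_{B_k}}.\tag1$$
Each $K_T$ lies in $[c,C]$ and is affine in each $p_l$, and $K_\emptyset=K_{\{l\}}=1$. Hence $\Psi$ is smooth, with derivatives bounded uniformly in the weights. Since $(a,b)\mapsto a\log(a/b)$ is convex, $\Psi$ is **convex in each $p_l$ separately**.

Let $\mu_{l,a}=\Pr\{Y_l=a\}$ and $\nu_{l,a}=P_{X_l|Y_l=a}$. We call the $\nu_{l,a}$ *nodes*. Let $\Psi^*$ be the mean of $\Psi$ when each $p_l$ independently equals $\nu_{l,a}$ with probability $\mu_{l,a}$. Since $\Pr\{Y_T=a_T\}=K_T((\nu_{l,a_l})_l)\prod_{l\in T}\mu_{l,a_l}$,
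$$\ell(A)=\sum_l\big[\alpha_lI(X_l;Y_l)+\lambda_l\mathbb E\,d_l(X_l,Y_l)\big]-\Psi^*.\tag2$$

Let $\Phi_l(p_l)$ be the same mean with $p_l$ held fixed. Let $\theta_l(x,a)$ be the value at $e_x$ of the tangent plane to $\Phi_l$ at $\nu_{l,a}$. Call $A$ *stationary* if it solves the Blahut–Arimoto type equations
$$A_l(a|x)\propto\mu_{l,a}\exp\Big\{\frac{\theta_l(x,a)-\lambda_ld_l(x,a)}{\alpha_l}\Big\},\tag3$$
normalized over $a$.

**Definition 2.** Given $\alpha_0\le\frac12$ and $\Lambda$, the pair $(\alpha,\lambda)$ is *admissible* if, for some $h\in\{1,\dots,L\}$:

- $\lambda_l\ge\Lambda$ for $l\le h$ (the *heavy* terminals);
- $\alpha_l\le\alpha_0$ for $l>h$ (the *light* terminals);
- the source is regular if $h<L$.

**Lemma 2.** There is $\epsilon_0>0$ such that the following holds when $\alpha_0$ is small and $\Lambda$ is large. For every admissible pair, there is a stationary $A$ with $A_l(x|x)\ge1-\epsilon_0$ for all $l,x$. Every such $A$ satisfies
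$$1-\nu_{l,a}(a)\le\epsilon_l:=C\exp\{-c(1+\lambda_l)/\alpha_l\}.\tag4$$

The proof is in Appendix A.

### B. Exponential Strong Converse

**Theorem 3.** For every positive source there are $\alpha_0,\Lambda$ with the following property. Let $(\alpha,\lambda)$ be admissible and let $A$ be as in Lemma 2. Then there is $c_1>0$ such that, if
$$\Delta:=\ell(A)-\alpha\cdot R-\lambda\cdot D>0,$$
every distributed compression code with rates at most $R$, of any length $n$, satisfies
$$\mathrm P_{\rm c}\le\exp\big(-nc_1\min\{\Delta,1\}^2\big).$$

The proof is in Section IV. In particular, $A$ minimizes $\ell$ globally. At any fixed positive probability of success, a code can cross this hyperplane by only $O(n^{-1/2})$.

At low distortion, admissible hyperplanes describe the whole region.

**Theorem 4.** For every regular source there is $D_0>0$ with the following property. Suppose that

- (a) $D_l<D_0$ for all $l$, or
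- (b) for some $j$, $D_j<D_0$ and $R_j<H(X_j|X_{-j})+D_0$.

Then $(R,D)$ is achievable if and only if it lies in $\mathcal R^*$. If it does not, there is $E>0$ such that every code with rates at most $R$ has $\mathrm P_{\rm c}\le e^{-nE}$.

Thus the achievable region, $\mathcal R_{\rm BT}$ and $\mathcal R^*$ coincide in this range. Case (b) puts no restriction on the other distortions. It therefore covers the lossless problem with many helpers when the main encoder's rate is near its minimum.

**Theorem 5.** For every positive source and every $\alpha_{\min}>0$ there is $D_0>0$ with the following property. If $\alpha\in[\alpha_{\min},1]^L$ and $\max_lD_l<D_0$, the least achievable value of $\alpha\cdot R$ is
$$R^*(\alpha,D)=\min\{\alpha\cdot R:(R,D)\in\mathcal R^*\}.$$
Below this value, $\mathrm P_{\rm c}$ decays exponentially.

Theorems 4 and 5 are proved in Appendix E.

*Example.* Take $L$ bits whose law is positive and invariant under complementing all bits, with Hamming distortion. Let all $\alpha_l=1$, and let $A_l$ be binary symmetric with small crossover probability $D_l>0$. By symmetry, (3) is one equation per terminal, solved by $\lambda_l=\log(1/D_l)+O(1)$. Theorem 3 then shows that the minimum sum rate is exactly
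$$H(X\oplus N)-\sum_lh_b(D_l),$$
where the $N_l\sim\mathrm{Bern}(D_l)$ are independent of each other and of $X$.

### C. Positivity Is Not Enough for the Whole Region

Let $X_2$ be a uniform bit, $Z\sim\mathrm{Bern}(\zeta)$ and $N\sim\mathrm{Bern}(\xi)$, all independent, with $\zeta,\xi\in(0,\frac12)$. Put $X_3=X_2\oplus Z$ and $X_1=Z\oplus N$. This source is positive but not regular.

**Theorem 6.** For this source under Hamming distortion, every $D\in(0,\frac12]$, and all sufficiently small $D_1\ge0$, some rates achievable at levels $(D_1,D,D)$ lie outside $\mathcal R_{\rm BT}$.

The proof, in Appendix F, uses the linear codes of Körner and Marton [12].

### D. Content Identification with Lossy Recovery

**Theorem 7.** Let the source be regular, and take $D_0$ from Theorem 4. Suppose that $\max_{l\ge2}D_l<D_0$ or that $R^{\rm i}>I(X_1;X_{-1})-D_0$. Then $(R^{\rm i},R_{-1},D_{-1})$ is achievable if and only if
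$$\big(H(X_1)-R^{\rm i},\,R_2,\dots,R_L;\ 0,\,D_2,\dots,D_L\big)\in\mathcal R^*.\tag5$$
If (5) fails, there is $E>0$ such that every code has $\mathrm P_{\rm c}\le2e^{-nE}$.

The second alternative includes pure identification, with no recovery requirement. The proof is in Appendix G.

## IV. Proof of Theorem 3

### A. Preliminaries

We prove an entropy inequality for every law close to $P^n$.

**Proposition 8.** In the setting of Theorem 3, there is $C_1$ with the following property. For every $n$, every code, and every law $\tilde P$ with $D(\tilde P\|P^n)\le n\delta\le n$,
$$\mathcal L:=\frac1n\sum_k\beta_kH(U_{F_k}|U_{B_k})+\sum_l\lambda_l\mathbb E\,d_l(X_l^n,\hat X_l^n)\ge\ell(A)-C_1\sqrt\delta.$$
Here entropies and expectations are taken under $\tilde P$.

We write $\doteq$, $\gtrsim$ and $\lesssim$ for relations that hold up to an additive $C_1\sqrt\delta$. The constant $C_1$ may depend on the fixed parameters, but not on $n$, $\tilde P$ or the code.

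*The hidden variable.* Let $N_t$ be the channel that keeps a symbol with probability $1-t$ and otherwise replaces it by a uniform one. Applying $N_t$ to every coordinate is a linear map that tends to the identity as $t\to0$. So for a small fixed $t$, $P$ is the image of a positive law on $\mathcal X$. Call the input $S$. The $X_l$ are independent given $S$, and the backward channel $Q(s|x)$ is positive.

Write $Q(s)$ for the law of $S$. Write $Q(s|\rho)$ and $Q(s|p_l)$ for the laws obtained from an input law $\rho$ on $\mathcal X$, or $p_l$ on $\mathcal X_l$, through $P_{S|X}$ or $P_{S|X_l}$. Put
$$\rho_T(x)=\frac{P(x)}{K_T(p)}\prod_{l\in T}\frac{p_l(x_l)}{P_l(x_l)},\qquad\rho=\rho_{F_L}.$$
Conditional independence gives
$$Q(s|\rho_T)=\frac{Q(s)}{K_T(p)}\prod_{l\in T}\frac{Q(s|p_l)}{Q(s)}.\tag6$$

*The single letter.* Under both $P^n$ and $\tilde P$, draw $S^n$ from $X^n$ through $Q$. Let $J$ be an independent uniform time. From now on, $X,S,\hat X$ denote the letters at time $J$. Define
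$$\mathcal F_T=\sigma(J,U_T,S^{<J}),\qquad\mathcal G_T=\sigma(J,U_T,X^{<J},S^{<J},S^{>J}).$$
Let $p_l$ be the conditional law of $X_l$ given $(J,U_l,X_l^{<J},S^{>J})$, computed **under $P^n$**. All expectations remain under $\tilde P$. Set
$$\mathbb E^\circ\varphi=\mathbb E\frac{\varphi}{K(p)},\qquad\tau_T=H(S|\mathcal F_T)+\mathbb E\log Q(S|\rho_T),\qquad\tau=\tau_{F_L}.$$

**Lemma 9.** For every $T$:

- (i) $\mathbb E\,D(\tilde P_{X|\mathcal G_T}\|\rho_T)\le C\delta$.
- (ii) If $\psi$ is a bounded $\mathcal G_T$-measurable random function of $(p_l)_{l\notin T}$, affine in each argument, then
$$\mathbb E^\circ\psi\big((p_l)_{l\notin T}\big)\doteq\mathbb E\big[\psi\big((P_l)_{l\notin T}\big)/K_T(p)\big].$$
- (iii) $\tau_T\gtrsim0$, and $\mathcal L\gtrsim\mathcal L_0+\sum_k\beta_k(\tau_{B_k}-\tau)$, where
$$\mathcal L_0=\sum_l\big[\alpha_l\mathbb E\,D(p_l\|P_l)+\lambda_l\mathbb E\,d_l(X_l,\hat X_l)\big]-\mathbb E^\circ\Psi(p).$$

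The proof is in Appendix B. By (i) and Pinsker's inequality, we may take the law of $X$ given $\mathcal G_T$ to be $\rho_T$ when averaging a bounded function. Part (ii) is the independence in the mean mentioned in Section I.

*Measures of deviation.* Fix a small $\kappa>0$. Call $p_l$ *fine* if $\mathrm{err}(p_l)\le\kappa$, and *coarse* otherwise. For fine $p_l$, let $a(p_l)$ be its most likely symbol, and let $\omega_l(p_l)=\|p_l-\nu_{l,a(p_l)}\|^2$.

Define an operator $\mathsf R_l$ on functions of $p$ by
$$\mathsf R_lf(p)=\begin{cases}f(p),&p_l\text{ fine},\\ \sum_xp_l(x)f(e_x,p_{-l}),&p_l\text{ coarse}.\end{cases}$$
It evaluates $f$ only at fine arguments in coordinate $l$. Put
$$\sigma_l=\mathbb E\,\mathsf R_l\omega_l,\qquad\pi_l=\Pr\{p_l\text{ coarse}\},\qquad b_l=\pi_l+\Pr\{p_l\text{ fine},\ \hat X_l\ne a(p_l)\}.$$

### B. Proof of Theorem 3

The next two lemmas hold when $\kappa$ is small, and $\alpha_0$ and $1/\Lambda$ are small in terms of $\kappa$. Their constants $c,C$ do not depend on these three parameters. An empty maximum is zero.

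**Lemma 10.**
$$\mathcal L_0\gtrsim\ell(A)+\sum_l\Big[\Big(\frac c\kappa-C\Big)\sigma_l+c\kappa\lambda_lb_l-C\alpha_l\pi_l\Big]+c\kappa\max_{l>h}\pi_l.$$

**Lemma 11.**
$$\sum_k\beta_k(\tau_{B_k}-\tau)\gtrsim-C\sum_l\sigma_l-C\sum_{l\le h}b_l-C\alpha_0\sum_{l>h}\pi_l.$$

They are proved in Appendices C and D. Add them, and choose the parameters in this order:

1. Take $\kappa$ so small that every $\sigma_l$ has a nonnegative coefficient.
2. Take $\alpha_0$ so small that $c\kappa\max_{l>h}\pi_l$ covers the negative terms of the light terminals.
3. Take $\Lambda$ so large that $c\kappa\lambda_lb_l$ covers $C(b_l+\pi_l)$ for each heavy terminal. This is possible because $\pi_l\le b_l$.

Lemma 9(iii) now gives $\mathcal L\gtrsim\ell(A)$, which is Proposition 8.

For Theorem 3, assume $\mathrm P_{\rm c}>0$ and let $\tilde P$ be $P^n$ conditioned on success. Then $D(\tilde P\|P^n)=n\delta$ with $\delta=-\frac1n\log\mathrm P_{\rm c}$. Under $\tilde P$ the distortions are at most $D$, and $H(U_F|U_{F^c})\le n\sum_{l\in F}R_l$. Hence $\mathcal L\le\alpha\cdot R+\lambda\cdot D$. So either $\delta>1$ or $C_1\sqrt\delta\ge\Delta$. ∎

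## V. Conclusion

At low distortion, quantization followed by binning is optimal for any number of encoders and a generic finite source. This holds for both compression and identification, with exponential strong converses.

Several questions remain. We have not made $D_0$ explicit. Regularity is sufficient for the whole region and cannot simply be dropped, but we have no necessary and sufficient condition. Finally, our decoder reproduces the enrolled records. Recovering a hidden feature vector from several noisy enrollments is not covered.

## Appendix

### A. Proof of Lemma 2

We first record two consequences of regularity. Let $F,B$ partition the terminals, with $F\ne\emptyset$.

*The laws $P_{X_F|X_B=x_B}$ are pairwise distinct.* Otherwise, conditioning further on all but one coordinate of $X_F$ would contradict Definition 1.

*For $l\in B$, under the law $p(x_l)P(x_{-l}|x_l)$,*
$$I(X_l;X_F|X_{B\setminus l})\ge c\,\mathrm{err}(p).\tag7$$
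Indeed, given $X_{B\setminus l}$, the law $p'$ of $X_l$ lies between $cp$ and $Cp$, and the channel to $X_F$ has distinct rows $V_x$. By Pinsker's inequality, its mutual information is at least
$$\tfrac18\sum_{x,x'}p'(x)p'(x')\|V_x-V_{x'}\|^2\ge c\,\mathrm{err}(p').$$

Let $\Phi_l^0$ be $\Phi_l$ for identity channels, and put
$$\iota_l(p)=\sum_xp(x)\Phi_l^0(e_x)-\Phi_l^0(p).$$
Each $k$ in (1) contributes a nonnegative amount to $\iota_l$. For $k<l$, the contribution is $\beta_k$ times the left side of (7) with $F=F_k$. For light $l$ we have $\sum_{k<l}\beta_k=1-\alpha_l\ge\frac12$, so
$$\iota_l(p)\ge c\,\mathrm{err}(p).\tag8$$

Take $p=(1-t)e_a+te_x$ with $x\neq a$, and let $t\to0$. This shows that $\theta_l(x,x)-\theta_l(x,a)\ge c$ at the identity channels. By continuity, the bound persists on the set $\{A_l(x|x)\ge1-\epsilon_0\text{ for all }l,x\}$ for a small fixed $\epsilon_0$. For heavy $l$, the $\theta_l$ are bounded and $\lambda_l\ge\Lambda$. In both cases, for $a\ne x$,
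$$\theta_l(x,a)-\theta_l(x,x)-\lambda_ld_l(x,a)\le-c(1+\lambda_l).$$

On this compact convex set $\mu_{l,a}\ge c$. The normalized right side of (3) therefore has off-diagonal entries at most $C\exp\{-c(1+\lambda_l)/\alpha_l\}$. Since $(1+\lambda_l)/\alpha_l\ge\min\{\Lambda,1/\alpha_0\}$, it maps the set continuously into itself. Brouwer's theorem gives a fixed point, and every fixed point satisfies (4). ∎

### B. Proof of Lemma 9

For any functions $Z,Z'$ of $(X^n,S^n)$, data processing and the chain rule give
$$0\le\mathbb E\,D(\tilde P_{Z|Z'}\|P^n_{Z|Z'})\le n\delta.\tag9$$

*(i)* Under $P^n$, condition on $\mathcal G_\emptyset$. The strings $X_l^{>J}$ are then independent of each other and of $X$, and $X$ has law $P$. So the messages are independent given $X$, with likelihoods proportional to $p_l(x_l)/P_l(x_l)$. Hence the $P^n$-law of $X$ given $\mathcal G_T$ is $\rho_T$.

Apply (9) with $Z=X^n$ and $Z'=(U_T,S^n)$, and use the chain rule over letters. The two laws of $X$ given $(\mathcal G_T,S)$ then have mean divergence at most $\delta$.

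Under both measures, conditioning on $S$ multiplies the posterior by $Q(S|x)\in[c,1]$ and renormalizes. This changes a divergence by at most a constant factor. To see this, write
$$D(r\|r')=\min_{t>0}\sum_x\phi(r(x),tr'(x)),\qquad\phi(a,b)=a\log\frac ab-a+b\ge0,$$
and note that $\phi$ is homogeneous of degree one.

*(ii)* By linearity, take $\psi=\psi_0\prod_{l\notin T}p_l(y_l)$ with $\psi_0$ bounded and $\mathcal G_T$-measurable. Let
$$\varphi(x)=\psi_0\,\mathbf 1\{x_{T^c}=y_{T^c}\}\frac{\prod_lP_l(x_l)}{P(x)}.$$
Then $\langle\rho,\varphi\rangle=\psi/K$ and $\langle\rho_T,\varphi\rangle=\psi_0\prod_{l\notin T}P_l(y_l)/K_T$. By (i), both have mean $\doteq\mathbb E\varphi(X)$.

*(iii)* By (i),
$$H(S|\mathcal F_T)\ge H(S|\mathcal G_T)\doteq-\mathbb E\log Q(S|\rho_T),$$
so $\tau_T\gtrsim0$.

Next write
$$H(U_T)=H(S^n)-nH(S|\mathcal F_T)+H(U_T|S^n).$$
By (9), up to $O(n\delta)$, the first and last terms equal $-n\mathbb E\log Q(S)$ and $-\sum_{l\in T}\mathbb E\log P^n(U_l|S^n)$. Now $P^n(U_l|S^n)=P^n(X_l^n|S^n)/P^n(X_l^n|U_l,S^n)$. Expanding this over letters gives
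$$-\frac1n\mathbb E\log P^n(U_l|S^n)=\mathbb E\log\frac{p_l(X_l)}{P_l(X_l)}-\mathbb E\log\frac{Q(S|p_l)}{Q(S)}.$$
With (6), we obtain
$$\frac1nH(U_T)\doteq\sum_{l\in T}\mathbb E\log\frac{p_l(X_l)}{P_l(X_l)}-\mathbb E\log K_T-\tau_T.\tag{10}$$

Since $t^2\log t$ is Lipschitz on $[0,1]$, the Hellinger bound gives $|H(r)-H(r')|\le C\sqrt{D(r\|r')}$. Hence (i) with $T=\{l\}$ yields
$$\mathbb E\log\frac{p_l(X_l)}{P_l(X_l)}\doteq\mathbb E\,D(p_l\|P_l).$$
Insert (10) into $H(U_{F_k}|U_{B_k})=H(U)-H(U_{B_k})$, and use $\sum_{k\ge l}\beta_k=\alpha_l$. ∎

### C. Proof of Lemma 10

**Step 1: coarse posteriors.** The operators $\mathsf R_l$ commute and preserve inequalities. Each fixes functions that are affine in $p_l$. Let $\mathsf R$ be their product, and $\mathsf R_{-l}$ the product omitting $l$.

Separate convexity gives $\mathsf R_{-l}\Psi\ge\Psi$. So for each $l$,
$$\mathsf R\Psi-\Psi\ge\mathbf 1\{p_l\text{ coarse}\}\,\mathsf R_{-l}\Gamma_l,\qquad\Gamma_l(p)=\sum_xp_l(x)\Psi(e_x,p_{-l})-\Psi(p)\ge0.$$

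The function $\Gamma_l$ vanishes when $p_l$ is a point mass. It is therefore Lipschitz in $p_{-l}$ with constant $C\,\mathrm{err}(p_l)$. Let
$$\bar\Gamma_l(p)=\sum_{x_{-l}}\Gamma_l(p_l,e_{x_{-l}})\prod_{m\ne l}p_m(x_m).$$
When all $p_m$ with $m\ne l$ are fine, $\Gamma_l\ge\bar\Gamma_l-C\kappa\,\mathrm{err}(p_l)$. Since $\bar\Gamma_l$ is affine in each such $p_m$,
$$\mathsf R_{-l}\Gamma_l\ge\bar\Gamma_l-C\kappa\,\mathrm{err}(p_l)\quad\text{for all }p.$$

Lemma 9(ii) with $T=\{l\}$ replaces $\bar\Gamma_l$ by $\iota_l(p_l)$ in the mean. By (8), for small $\kappa$,
$$\mathbb E^\circ[\mathsf R\Psi-\Psi]\gtrsim c\kappa\max_{l>h}\pi_l.\tag{11}$$

**Step 2: separating the terminals.** By (4), the nodes of terminal $l$ form a basis close to the standard one. Write $p_l=\sum_a\gamma_a(p_l)\nu_{l,a}$. The $\gamma_a$ are bounded linear functions, and $\gamma_a(P_l)=\mu_{l,a}$. Define the interpolation operator
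$$\mathsf I_lf=\sum_a\gamma_a(p_l)f(\nu_{l,a},p_{-l}),$$
and the products $\mathsf I$ and $\mathsf I_{-l}$ as before.

Expand $\prod_l(\mathsf I_l+(1-\mathsf I_l))\Psi$. A term containing both $1-\mathsf I_l$ and $1-\mathsf I_m$ vanishes when $p_l$ or $p_m$ is a node. Its mixed derivatives are bounded, so at fine arguments its absolute value is at most $C\sqrt{\omega_l\omega_m}$. Thus, at fine arguments,
$$\Psi\le\sum_l\mathsf I_{-l}\Psi-(L-1)\mathsf I\Psi+C\sum_l\omega_l.$$
Apply $\mathsf R$, and then Lemma 9(ii) with $T=\{l\}$ and $T=\emptyset$:
$$\mathbb E^\circ\mathsf R\Psi\lesssim\sum_l\mathbb E\,\mathsf R_l\Phi_l-(L-1)\Psi^*+C\sum_l\sigma_l.\tag{12}$$

**Step 3: rate and distortion.** For a coarse $p_l$, applying $\mathsf R_l$ raises $D(p_l\|P_l)$ by $H(p_l)$. Hence
$$\mathbb E\,D(p_l\|P_l)\ge\mathbb E\,\mathsf R_lD(\cdot\|P_l)-C\pi_l.\tag{13}$$

The $X_l$-marginal of $\rho$ lies between $cp_l$ and $Cp_l$. If $p_l$ is coarse, every reproduction therefore has conditional distortion at least $c\kappa$. If $p_l$ is fine, the reproduction $a(p_l)$ has conditional distortion at most $C\kappa$, and every other one has at least $c$. With $\bar d_l(p_l)=\langle p_l,d_l(\cdot,a(p_l))\rangle$, Lemma 9(i) gives
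$$\mathbb E\,d_l(X_l,\hat X_l)\gtrsim\mathbb E\,\mathsf R_l\bar d_l+c\kappa b_l.\tag{14}$$

**Step 4: one terminal.** By (3), the quantity
$$g_l(x)=\alpha_l\log\frac{\nu_{l,a}(x)}{P_l(x)}-\theta_l(x,a)+\lambda_ld_l(x,a)$$
does not depend on $a$. Averaging over the joint law of $(X_l,Y_l)$ and using (2),
$$\ell(A)=\sum_l\langle P_l,g_l\rangle+(L-1)\Psi^*.\tag{15}$$

For a fine distribution $p$ on $\mathcal X_l$, write $a=a(p)$ and $\nu=\nu_{l,a}$. Then
$$\begin{aligned}\alpha_lD(p\|P_l)-\Phi_l(p)+\lambda_l\bar d_l(p)-\langle p,g_l\rangle&=\alpha_lD(p\|\nu)-\big[\Phi_l(p)-\langle p,\theta_l(\cdot,a)\rangle\big]\\&\ge\alpha_lD(p\|\nu)-C\omega_l(p).\end{aligned}\tag{16}$$

We now use a refinement of Pinsker's inequality near a point mass, in the spirit of [19]. We may assume $\epsilon_l\le\kappa$. Let $v=\|p-\nu\|/(2|\mathcal X_l|)$, so that $v\le\kappa$. Some $x\ne a$ has $|p(x)-\nu(x)|\ge v$, and $\nu(x)\le\epsilon_l$. Since $\phi(s,t)=\int_t^s\log(y/t)\,dy$,
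$$D(p\|\nu)\ge\phi(p(x),\nu(x))\ge\frac v2\log\Big(1+\frac v{2\epsilon_l}\Big)\ge\frac{v^2}{2\kappa}\log\Big(1+\frac\kappa{2\epsilon_l}\Big).$$
By (4), $\alpha_l\log(\kappa/(2\epsilon_l))\ge c$ once $\min\{\Lambda,1/\alpha_0\}$ is large in terms of $\kappa$. So (16) is at least $(c/\kappa-C)\omega_l(p)$.

Apply $\mathsf R_l$ to (16) and take expectations, noting that $\mathbb E\langle p_l,g_l\rangle\doteq\langle P_l,g_l\rangle$. Combining the result with (11)–(15) proves the lemma. ∎

### D. Proof of Lemma 11

For any $\mathcal F_{F_L}$-measurable tuple $\hat p$, we have $H(S|\mathcal F_{F_L})\le-\mathbb E\log Q(S|\rho(\hat p))$. As $Q$ is positive,
$$\tau\lesssim\mathbb E\,D\big(Q(\cdot|\rho(p))\,\|\,Q(\cdot|\rho(\hat p))\big)\le C\,\mathbb E\|p-\hat p\|^2.\tag{17}$$
For heavy $l$, take $\hat p_l=\nu_{l,\hat X_l}$, choosing it arbitrarily if $\hat X_l\notin\mathcal X_l$. Then $\mathbb E\|p_l-\hat p_l\|^2\le\sigma_l+4b_l$. If $h=L$, the lemma follows from (17) and $\tau_{B_k}\gtrsim0$.

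Now let $h<L$, and put $e=\sum_{l\le h}(\sigma_l+b_l)$. Fix $k\le h$ and write $F=F_k$, $B=B_k$. Let $\bar\rho=\mathbb E[\rho_B|\mathcal F_B]$. Let $q$ and $\bar q$ be the $X_F$-marginals of $\rho_B$ and $\bar\rho$. Define
$$v_k=\mathbb E\|q-\bar q\|^2,\qquad M(p_F,q)=\sum_{x_F}q(x_F)\prod_{l\in F}\frac{p_l(x_l)}{P_l(x_l)}.$$
Note that $M(p_F,q)=K/K_B$. Also, $M\in[c,C]$ whenever its second argument is a mixture of the laws $P_{X_F|X_B=x_B}$.

**Step 1: $\tau_B-\tau\gtrsim cv_k-Ce$.** By Lemma 9(i),
$$H(S|\mathcal F_B)\doteq-\mathbb E\log Q(S|\bar\rho).$$
Bound $H(S|\mathcal F_{F_L})$ above by $-\mathbb E\log Q(S|r)$, where
$$r(x)\propto\bar\rho(x)\prod_{l\in F}\frac{\hat p_l(x_l)}{P_l(x_l)}.$$
Under $\bar\rho$, the conditional law of $X_F$ given $X_B$ is that of $P$. So, as in (6),
$$\frac{Q(s|r)}{Q(s|\bar\rho)}=\frac1{M(\hat p_F,\bar q)}\prod_{l\in F}\frac{Q(s|\hat p_l)}{Q(s)}.$$
Together with (6), this gives
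$$\tau-\tau_B\lesssim\mathbb E\log\frac{Q(S|\rho(p))}{Q(S|\rho(\hat p_F,p_B))}+\mathbb E\log\frac{M(\hat p_F,\bar q)\,M(p_F,q)}{M(\hat p_F,q)\,M(p_F,\bar q)}+\mathbb E\log u,$$
where $u=M(p_F,\bar q)/M(p_F,q)$.

The first term is $\lesssim Ce$, as in (17). The second is a mixed difference of the smooth function $\log M$, so it is at most $C\sqrt{ev_k}$.

For the third, Lemma 9(ii) gives $\mathbb Eu=\mathbb E^\circ[K_BM(p_F,\bar q)]\doteq1$. Since $u$ is bounded, $\log u\le u-1-c(u-1)^2$. Therefore
$$\mathbb E\log u\lesssim-c\,\mathbb E^\circ M(p_F,\bar q-q)^2.$$
Bounding the variance of $M(e_{x_F},\bar q-q)$ under $\prod_{l\in F}p_l$ gives
$$M(p_F,\bar q-q)^2\ge\sum_{x_F}M(e_{x_F},\bar q-q)^2\prod_{l\in F}p_l(x_l)-C\|\bar q-q\|^2\sum_{l\in F}\mathrm{err}(p_l).$$
By Lemma 9(ii), the sum over $x_F$ has $\mathbb E^\circ$-mean $\gtrsim cv_k$. The subtracted term has mean at most $C(\kappa v_k+e)$. For small $\kappa$, Step 1 now follows from the inequality of arithmetic and geometric means.

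**Step 2: a bound on $\tau$.** Choose $\hat a_B$ to minimize $\|\bar q-P_{X_F|X_B=\hat a_B}\|$. It is $\mathcal F_B$-measurable.

Suppose all $p_l$ with $l\in B$ are fine, with most likely symbols $a_B$. Then $\|q-P_{X_F|X_B=a_B}\|\le C\kappa$. These conditional laws are distinct by Appendix A, so $\hat a_B\ne a_B$ forces $\|q-\bar q\|\ge c$.

Use $\hat p_l=\nu_{l,\hat a_l}$ for $l\in B$ in (17). Markov's inequality gives
$$\tau\lesssim C\Big(e+v_k+\sum_{l>h}(\sigma_l+\pi_l)\Big).$$

**Step 3: summation.** Let $v=\sum_{k\le h}\beta_kv_k$. Since $\sum_{k\le h}\beta_k\ge\frac12$, averaging shows that Step 2 holds with $v$ in place of $v_k$.

Use Step 1 for $k\le h$. For $k>h$, use $\tau_{B_k}\gtrsim0$ and $\sum_{k>h}\beta_k\le\alpha_0$. This yields
$$\sum_k\beta_k(\tau_{B_k}-\tau)\gtrsim(c-C\alpha_0)v-Ce-C\alpha_0\sum_{l>h}(\sigma_l+\pi_l).$$
The first term is nonnegative for small $\alpha_0$. ∎

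### E. Proofs of Theorems 4 and 5

Achievability follows from Theorem 1. For the converses, we find admissible separating hyperplanes.

*Claim.* For every $\Lambda'$ there is $\eta>0$ with the following property. Take weights $\alpha_l\ge0$ with maximum one, and multipliers $\lambda_l\geq0$. If some minimizer $A'$ of $\ell$ has $H(X_l|Y_l)\le\eta$, then $1+\lambda_l\ge\Lambda'\alpha_l$.

To prove this, replace $A'_l$ by $N_t$ in (2). By convexity of $\Phi_l$, passing first to the identity channel does not decrease $\Psi^*$. Passing from there to $N_t$ changes $\Psi^*$ by at most $Ct$. So $\ell$ increases by at most
$$\alpha_l\big(\eta-ct\log(1/t)\big)+C(1+\lambda_l)t.$$
This must be nonnegative. Take $t$ small in terms of $\Lambda'$, and $\eta=\frac c2t\log(1/t)$.

*Theorem 4.* Let $(R,D)\notin\mathcal R^*$ satisfy (a) or (b). The region is closed and the conditions are open, so we may increase $D$ slightly and assume all $D_l>0$.

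Choose $R'\ge R$ with all coordinates large, except that in case (b) we set $R_j'=H(X_j|X_{-j})+D_0$. Identity channels show that $(R',D)$ is interior to $\mathcal R^*$.

The segment from $(R,D)$ to $(R',D)$ meets the boundary at a point $(R^\circ,D)$. Let $(\alpha,\lambda)\ge0$ support $\mathcal R^*$ there. Since $(R',D)$ is interior, $\alpha\ne0$ and
$$\alpha\cdot R+\lambda\cdot D<\min\ell.\tag{18}$$
Normalize so that $\max_l\alpha_l=1$.

The point $(R^\circ,D)$ is a convex combination of points in sets $\mathcal R(A')$, and every $A'$ involved minimizes $\ell$. We show that the average of $H(X_l|Y_l)$ over this combination tends to zero with $D_0$, for each $l$.

In case (a), this is Fano's inequality. In case (b), Fano's inequality handles $l=j$. For $l\ne j$, (7) with $F=\{j\}$ gives
$$\begin{aligned}I(X_j;Y_j|Y_{-j})+H(X_j|Y_j)&\ge H(X_j|Y_l,X_{-\{j,l\}})\\&\ge H(X_j|X_{-j})+c\,\mathbb E\,\mathrm{err}(\nu_{l,Y_l}).\end{aligned}$$
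The first mutual information averages to at most $R_j^\circ\le H(X_j|X_{-j})+D_0$. Fano's inequality then applies again.

For small $D_0$, the claim holds for every $l$ with $\Lambda'=(1+\Lambda)/\alpha_0$. Thus $\alpha_l>\alpha_0$ implies $\lambda_l\ge\Lambda$. Raise any zero weights slightly, preserving (18). The pair is now admissible, and Theorem 3 applies because $\min\ell\le\ell(A)$.

*Theorem 5.* Rescale so that $\max_l\alpha_l=1$, and suppose $\alpha\cdot R<R^*(\alpha,D)$. By closedness, we may again assume $D>0$. Let $-\lambda$ be a subgradient of the convex nonincreasing function $R^*(\alpha,\cdot)$ at $D$.

Then $(\alpha,\lambda)$ supports $\mathcal R^*$ at a point with distortions $D$, and (18) holds. As in case (a), the claim with $\Lambda'=(1+\Lambda)/\alpha_{\min}$ gives $\lambda_l\ge\Lambda$ for all $l$. The pair is admissible with $h=L$, so regularity is not needed. ∎

### F. Proof of Theorem 6

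On a fraction $1-2D$ of the letters, send $X_2$ uncoded and send $X_3$ by Slepian–Wolf coding at rate $h_b(\zeta)$. On the remaining letters, both encoders apply the same linear hash of rate $h_b(\zeta)$, which reveals $Z$ [12].

The decoder now knows $Z^n$, so it recovers $X_1^n$ at rate $R_1=h_b(\xi)$. On the remaining letters it guesses $X_2$ and $X_3$, each with error probability $\frac12$. The distortions are $(0,D,D)$, and the sum rate is
$$H(X)-2D(\log2-h_b(\zeta))<H(X).$$

Suppose these rates were in $\mathcal R_{\rm BT}$ at levels $(0,D,D)$. Then $X_1$ is a function of $(V,G)$, so
$$h_b(\xi)=R_1\ge H(Z\oplus N|V_2,V_3,G).$$
This forces $Z$ to be a function of $(V_2,V_3,G)$.

By positivity and the product form of the test channels, the support of $(X_2,X_3)$ given $(V_2,V_3,G)$ is a product set. The sum $x_2\oplus x_3$ is constant on a product set only if the set is a single point. Hence $H(X|V,G)=0$, and the sum rate is at least $H(X)$. This is a contradiction. Since $\mathcal R_{\rm BT}$ is closed, the same rates stay outside it for small $D_1>0$. ∎

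### G. Proof of Theorem 7

*Achievability.* Suppose (5) holds. Take a distributed compression code of length $n$ whose rates and mean distortions are arbitrarily close to that point. By Fano's inequality,
$$\frac1nH(X_1^n|U_{-1})\le H(X_1)-R^{\rm i}+o(1).$$
So $\frac1nI(X_1^n;U_{-1})\ge R^{\rm i}-o(1)$.

Apply the encoders $l\ge2$ to many consecutive blocks. By [3], the item can be identified at rate $R^{\rm i}-o(1)$. The decoder then computes $U_1$ from the query and runs the compression decoder on each block. The law of large numbers gives the distortion levels.

*Converse.* Suppose (5) fails. The point in (5) satisfies (a) or (b). Appendix E, which does not use $R\ge0$, gives an admissible pair that this point violates by some $\Delta>0$. Put $\eta=\Delta/2$.

Let $\mathcal A$ be the set of $x^n$ for which the reproductions computed from the true item meet the levels and
$$\log\frac{P^n(x_1^n|u_{-1})}{P^n(x_1^n)}\ge\log M-n\eta.$$
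We use the decoding-region argument of [2]. When this inequality fails, $P^n(x_1^n|u_{-1})<Me^{-n\eta}P^n(x_1^n)$. For each content of the databases, sum this over the disjoint decoding regions and divide by $M$. The result is
$$\mathrm P_{\rm c}\le P^n(\mathcal A)+e^{-n\eta}.$$

Assume $P^n(\mathcal A)=e^{-n\delta}$ with $\delta\le1$, since otherwise we are done. Let $\tilde P=P^n(\cdot|\mathcal A)$, and set $U_1=\hat X_1^n=X_1^n$. Under $\tilde P$,
$$\frac1nH(X_1^n|U_{-1})\le-\frac1n\mathbb E\log P^n(X_1^n|U_{-1})\lesssim H_P(X_1)-R^{\rm i}+\eta.$$
For every set $F$ containing the query terminal,
$$H(U_F|U_{F^c})\le H(U_{F\setminus1})+H(X_1^n|U_{-1}).$$
For the other sets, $H(U_F|U_{F^c})\le n\sum_{l\in F}R_l$.

Proposition 8 therefore gives $\Delta\le\eta+C_1\sqrt\delta$, so $\delta\ge(\Delta/(2C_1))^2$. ∎
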